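\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Local translations and spectral measures]{Local translations, spectral measures and Riesz bases}
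\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay and Jorgensen proved that a finite union of intervals is spectral exactly when its $L^2$-space carries a unitary group of local translations. We weaken each hypothesis of this theorem. First, the union of intervals may be replaced by a Radon measure on $\br^d$, and the group need only implement an ergodic family of partial translations. This covers all measurable sets and all infinite convolutions of discrete measures, and it answers a question of Dutkay, Han and Jorgensen. Ergodicity is exactly the condition under which groups and spectra correspond one-to-one. Second, unitarity may be dropped. Bounded groups correspond to Riesz bases of exponentials. For compactly supported measures, arbitrary strongly continuous groups come from Riesz bases of exponential polynomials in blocks of bounded size; for $d\leq2$, such a group exists if and only if there is a Riesz basis of exponentials with complex frequencies of bounded imaginary part. Third, invertibility may be dropped. A set of finite measure is spectral as soon as it has a contraction semigroup of local translations indexed by a half-space, and no smaller solid convex cone suffices.
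\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

In this paper we study groups of operators on $L^2(\mu)$ which act as translations wherever translation makes sense, and the exponential bases that they produce. Our starting point is the main theorem of \cite{DJ15} (Theorems 4.1 and 4.4 there). It says that a finite union of bounded intervals $\Omega$ has an orthogonal basis of exponentials if and only if there is a strongly continuous unitary group $U$ on $L^2(\Omega)$ such that, for all $t$ and $f$,
\begin{equation}\label{eq1.1}
(U(t)f)(x)=f(x+t)\quad\mbox{for a.e. }x\in\Omega\cap(\Omega-t),
\end{equation}
and that such bases and such groups are in bijection. The proof rests on the deficiency indices $(n,n)$ of the derivative on $n$ intervals. We replace this by an argument that needs no interior points, no boundary values and no unitarity.

\medskip
{\bf Definitions.} Throughout, $\mu$ is a non-zero positive Radon measure on $\br^d$. A measurable set $\Omega$ is identified with the restriction of Lebesgue measure to it. For $\lambda\in\bc^d$ we put $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, where the dot product is bilinear. If $\mu$ is finite, a set $\Lambda\subset\br^d$ is a {\it spectrum} for $\mu$ when $\{e_\lambda:\lambda\in\Lambda\}$ is an orthogonal basis of $L^2(\mu)$, and a {\it Riesz spectrum} when this family is a Riesz basis. A measure with a spectrum is {\it spectral}.

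By a {\it group} we mean a strongly continuous representation $U$ of $\br^d$ by bounded operators on a Hilbert space. It is {\it bounded} if $\sup_t\|U(t)\|<\infty$. Every group satisfies an estimate $\|U(t)\|\leq Me^{\omega|t|}$.

\begin{definition}\label{def1.1}
A {\it move} for $\mu$ is a pair $(A,t)$, with $A\subset\br^d$ Borel and $t\in\br^d$, such that for Borel sets $Z\subset A$ we have $\mu(Z)=0$ if and only if $\mu(Z+t)=0$. A group $U$ on $L^2(\mu)$ {\it implements} the move if
\begin{equation}\label{eq1.2}
(U(t)f)(x)=f(x+t)\quad\mbox{for $\mu$-a.e. }x\in A,\quad(f\in L^2(\mu)).
\end{equation}
It is a {\it group of local translations} if it implements every move. For a set $\Omega$ this is condition \eqref{eq1.1}.

A family $\M$ of moves is {\it ergodic} if every Borel function $h$ which satisfies $h(x+t)=h(x)$ $\mu$-a.e.\ on $A$, for each $(A,t)\in\M$, is constant $\mu$-a.e. We call $\mu$ {\it translation ergodic} if the family of all its moves is ergodic.
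\end{definition}

{\bf Motivation.} The subject began with Segal's question on commuting self-adjoint extensions of the partial derivatives. Fuglede \cite{Fug74} and Pedersen \cite{Ped87} showed that on a connected open set such extensions exist precisely when the set is spectral; see the survey \cite{CDJ24}. Condition \eqref{eq1.1}, imposed for all $t$, is what allowed Dutkay and Jorgensen to give up connectedness on the line. Finite sets of integers are treated in \cite{DH13}. The strongest extension that we know of is due to Chakraborty and Dutkay \cite{CD25}, who proved the equivalence for unitary groups on arbitrary open subsets of $\br^d$.

Spectral measures also carry unitary groups of local translations \cite{JP99}. Dutkay, Han and Jorgensen \cite[Section 2]{DHJ09} asked whether the converse holds, and settled the atomic case. The difficulty is that a singular measure is singular to almost all of its translates, so \eqref{eq1.2} says nothing for almost every $t$ and cannot be integrated in $t$. A recent preprint \cite{SM26} characterizes compactly supported spectral measures by the existence of a suitable translation invariant space of continuous functions. There the space is part of the hypothesis; here it has to be built from the group.

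Non-unitary groups are of interest because Riesz spectra are much more common than spectra. Every finite union of intervals has one \cite{KN15}. Some bounded subsets of the line do not \cite{KNO23}, and neither do discs and triangles \cite{OC26,Wan26}.

\medskip
{\bf Main results and the structure of the paper.} In section 2 we prove that the unitary groups which implement an ergodic family of moves correspond to spectra, and the bounded ones to Riesz spectra (Theorem \ref{th2.2}). This applies to every measurable set, and to every infinite convolution of discrete measures, with no separation condition (Corollary \ref{cor2.6}). Proposition \ref{pr2.7} shows that ergodicity cannot be weakened. Thus the question of \cite{DHJ09} has a positive answer for translation ergodic measures, and a negative one in general.

In section 3 the measure has compact support and we make no assumption on the norms $\|U(t)\|$. Theorem \ref{th3.2} describes all groups of local translations in terms of Riesz bases of exponential polynomials. For $d\leq2$ we deduce that a group exists if and only if there is a Riesz basis of complex exponentials, and for $d=1$ that subexponential growth already gives a real Riesz spectrum (Theorem \ref{th3.3}). Two questions that we could not settle are stated in Remark \ref{rem3.4}.

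In section 4 we show that a contraction semigroup on a half-space is enough to make a set spectral (Theorem \ref{th4.2}), and that the half-space is optimal (Proposition \ref{pr4.3}). In section 5 we return to a union of $n$ intervals, where \eqref{eq1.1} needs to be checked for only $n+1$ values of $t$, and we work out an example with two intervals.

\section{General spectral measures}

To include infinite measures we use the spectral pairs of \cite{Ped87,JP99}. The key step is Lemma \ref{lem2.3}: smooth vectors extend to continuous functions on all of $\br^d$, and the group acts on the extensions by ordinary translation.

\begin{definition}\label{def2.1}
For compactly supported $g\in L^2(\mu)$ put $\F g(\lambda)=\int g\,e_{-\lambda}\,d\mu$, $\lambda\in\br^d$. Let $\nu$ be a Radon measure on $\br^d$. We call $(\mu,\nu)$ a {\it Riesz pair} if $\F$ extends to an isomorphism of $L^2(\mu)$ onto $L^2(\nu)$, and a {\it spectral pair} if the extension is unitary. In either case we define a group $U_\nu$ on $L^2(\mu)$ by
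$$U_\nu(t)\F^*h=\F^*(e_th),\quad(h\in L^2(\nu)).$$
If $\mu$ is finite and $\Lambda$ is a Riesz spectrum, we may take for $\nu$ the counting measure on $\Lambda$. The resulting group $U_\Lambda$ is given by $U_\Lambda(t)e_\lambda=e_\lambda(t)e_\lambda$, $\lambda\in\Lambda$.
\end{definition}

\begin{theorem}\label{th2.2}
Let $\M$ be an ergodic family of moves for $\mu$.
\begin{enumerate}
\item[(i)] Every group on $L^2(\mu)$ that implements $\M$ is a group of local translations.
\item[(ii)] The bounded groups that implement $\M$ are exactly the groups $U_\nu$ of Riesz pairs $(\mu,\nu)$. The map $\nu\mapsto U_\nu$ is a bijection between spectral pairs $(\mu,\nu)$ and unitary groups that implement $\M$.
\item[(iii)] If $\mu$ is finite, then $\Lambda\mapsto U_\Lambda$ is a bijection between Riesz spectra and bounded groups that implement $\M$. The group $U_\Lambda$ is unitary if and only if $\Lambda$ is a spectrum.
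\end{enumerate}
\end{theorem}

In the next two lemmas we work in a slightly wider setting, needed in sections 3 and 4. Let $U$ be a group on a Hilbert space $\K$ and let $P:\K\to L^2(\mu)$ be a bounded operator such that
\begin{equation}\label{eq2.1}
(PU(s)k)(x)=(Pk)(x+s)\quad\mbox{for $\mu$-a.e. }x\in A,\quad(k\in\K,\ (A,s)\in\M),
\end{equation}
where $\M$ is ergodic. A vector $k$ is {\it smooth} if $t\mapsto U(t)k$ is $C^\infty$. For $\varphi\in C_c^\infty(\br^d)$ put $U(\varphi)=\int\varphi(t)U(t)\,dt$. The vectors $U(\varphi)k$ are smooth and dense in $\K$.

\begin{lemma}\label{lem2.3}
For each smooth vector $k$ there is a unique continuous function $Ek$ on $\br^d$ such that, for every $t$,
\begin{equation}\label{eq2.2}
(PU(t)k)(x)=Ek(x+t)\quad\mbox{for $\mu$-a.e. }x.
\end{equation}
The map $E$ is linear, $EU(t)k=Ek(\cdot+t)$, and
\begin{equation}\label{eq2.3}
|Ek(0)|\leq C\|P\|\max_{|\alpha|\leq d+1}\ \sup_{|t|\leq R}\|\partial_t^\alpha U(t)k\|,
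\end{equation}
where $C$ and $R$ depend only on $\mu$.
\end{lemma}

\begin{proof}
We first choose good representatives of the functions $PU(t)k$. Given $\rho>0$, take $\zeta\in C_c^\infty(\br^d)$ equal to $1$ for $|t|\leq\rho$. Expand the $L^2(\mu)$-valued function $\zeta(t)PU(t)k$ in a Fourier series on a cube whose interior contains $\supp\zeta$. Integration by parts shows that its coefficients $c_n\in L^2(\mu)$ satisfy
\begin{equation}\label{eq2.4}
\Big\|\sum_n|c_n|\Big\|\leq\sum_n\|c_n\|\leq C_\zeta\|P\|\max_{|\alpha|\leq d+1}\ \sup_{t\in\supp\zeta}\|\partial_t^\alpha U(t)k\|.
\end{equation}
So, for a.e.\ $x$, the series converges uniformly in $t$. For a.e.\ $x$, the sums obtained from two values of $\rho$ agree at the rational points of the smaller ball, hence on that ball. Letting $\rho\to\infty$ along a sequence, we obtain a Borel function $u(t,x)$, continuous in $t$ for every $x$, with $u(t,\cdot)=PU(t)k$ a.e.\ for every $t$.

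Let $(A,s)\in\M$. Applying \eqref{eq2.1} to $U(t)k$ gives $u(t+s,x)=u(t,x+s)$ for a.e.\ $x\in A$. Using rational $t$ and continuity, we see that for a.e.\ $x\in A$ this holds for all $t$ at once. We may therefore let $t$ depend on $x$. Fix $y$, put $h_y(x)=u(y-x,x)$, and take $t=y-x-s$. Then
$$h_y(x)=u(y-x,x)=u(y-x-s,x+s)=h_y(x+s)\quad\mbox{for a.e. }x\in A.$$
By ergodicity, $h_y$ is constant a.e. Using this for rational $y$, we find a set of full measure such that the continuous functions $y\mapsto u(y-x,x)$, for $x$ in this set, all coincide. Call this function $Ek$. Then $u(t,x)=Ek(x+t)$ for these $x$ and all $t$, which gives \eqref{eq2.2}.

Equation \eqref{eq2.2} determines a continuous function on every translate of $\supp\mu$. This gives uniqueness, and with it linearity and the formula for $EU(t)k$. Finally, choose $\rho$ so that the ball $|x|\leq\rho$ has positive measure. For a.e.\ $x$ in this ball we have $|Ek(0)|=|u(-x,x)|\leq\sum_n|c_n(x)|$. So \eqref{eq2.3} follows from \eqref{eq2.4}.
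\end{proof}

We write $\hat\varphi(\lambda)=\int\varphi(x)e_{-\lambda}(x)\,dx$. Recall the Bochner--Schwartz theorem \cite[Chapter II, \S3]{GV64}: a continuous, translation invariant, positive semi-definite Hermitian form on $C_c^\infty(\br^d)$ equals $\int\hat\varphi\,\cj{\hat\psi}\,d\nu$ for some positive tempered measure $\nu$.

\begin{lemma}\label{lem2.4}
Assume in addition that $U$ is unitary and that the vectors $U(t)P^*g$ span a dense subspace of $\K$. Then there are a tempered measure $\nu$ and a unitary $W:\K\to L^2(\nu)$ such that $WU(t)k=e_tWk$ for all $k$ and $t$, and $WP^*g=\F g$ for all compactly supported $g\in L^2(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq2.3}, the formula $\ip{k}{\Phi\varphi}=(EU(\cj\varphi)k)(0)$ defines a continuous linear map $\Phi:C_c^\infty(\br^d)\to\K$. For smooth $k$, integrating \eqref{eq2.2} and using uniqueness gives
\begin{equation}\label{eq2.5}
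\ip{k}{\Phi\varphi}=\int Ek(x)\cj{\varphi(x)}\,dx.
\end{equation}
Hence $U(t)\Phi\varphi=\Phi(\varphi(\cdot+t))$. So the form $\ip{\Phi\varphi}{\Phi\psi}$ is translation invariant, and it equals $\int\hat\varphi\,\cj{\hat\psi}\,d\nu$ for a tempered $\nu$.

The range of $\Phi$ is dense. Indeed, its orthogonal complement is invariant under $U$, so smooth vectors are dense in the complement. Such a vector $k$ has $Ek=0$ by \eqref{eq2.5}. Then $PU(t)k=0$ for all $t$, and so $k=0$. The functions $\hat\varphi$ are dense in $L^2(\nu)$ because $\nu$ is tempered. Therefore $\Phi\varphi\mapsto\hat\varphi$ extends to a unitary $W$, and $WU(t)=e_tW$.

Let $g$ have compact support, let $\psi_n\geq0$ be a smooth approximate identity, and put $\varphi_n=\psi_n*(g\mu)$. By \eqref{eq2.5} and \eqref{eq2.2}, $\ip{k}{\Phi\varphi_n}=\ip{PU(\psi_n)k}{g}$. Thus $\Phi\varphi_n=U(\psi_n)^*P^*g\to P^*g$ in norm. On the other hand, $\hat\varphi_n=\hat\psi_n\F g\to\F g$ pointwise. Hence $WP^*g=\F g$.
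\end{proof}

\begin{proof}[Proof of Theorem \ref{th2.2}]
For a fixed move, the set of $f$ that satisfy \eqref{eq1.2} is closed, as one sees by passing to a.e.\ convergent subsequences. Consequently, $U$ is a group of local translations whenever
\begin{equation}\label{eq2.6}
\mbox{for a dense set of $f$ there is a continuous $F$ with $U(t)f=F(\cdot+t)$ a.e., for all $t$.}
\end{equation}
So (i) follows from Lemma \ref{lem2.3} with $P=I$.

(ii) If $(\mu,\nu)$ is a Riesz pair, then $U_\nu$ is bounded, and it is unitary for a spectral pair. It satisfies \eqref{eq2.6}: take $f=\F^*h$ with $h$ compactly supported, and $F(x)=\int h\,e_x\,d\nu$.

Conversely, let $U$ be bounded and implement $\M$. As in \cite{SzN47}, averaging $\ip{U(t)f}{U(t)g}$ with an invariant mean gives an equivalent inner product for which $U$ is unitary. Let $\K$ be $L^2(\mu)$ with this inner product, and let $P$ be the identity map. By Lemma \ref{lem2.4}, $\F$ extends to the isomorphism $WP^*$. Also $\F^*=PW^*$, so $U=U_\nu$. If $U$ is unitary, then so are $P$ and $\F$. In that case $\ip{U(t)g}{g}=\int e_t|\F g|^2\,d\nu$, so $U$ determines the measures $|\F g|^2\nu$. The continuous functions $\F g$ have no common zero, and so $U$ determines $\nu$.

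(iii) Let $\mu$ be finite and let $(\mu,\nu)$ be a Riesz pair. Then $\F g(\lambda)=\ip{g}{e_\lambda}$ for all $g$, so $\|h\|_{L^\infty(\nu)}\leq C\|h\|_{L^2(\nu)}$ for all $h\in L^2(\nu)$. Taking for $h$ the indicators of small balls, we see that every point of $\Lambda:=\supp\nu$ is an atom of mass at least $C^{-2}$. The masses are also bounded above, since $\nu(\{\lambda\})\mu(\br^d)^2\leq\|\F e_\lambda\|^2$. Hence $g\mapsto(\ip{g}{e_\lambda})_{\lambda\in\Lambda}$ is an isomorphism onto $l^2(\Lambda)$, which means that $\Lambda$ is a Riesz spectrum. Since $\F^*\chi_{\{\lambda\}}$ is a multiple of $e_\lambda$, we have $U_\nu=U_\Lambda$. The set $\Lambda$ is recovered as the set of eigenvalues of $U_\Lambda$. Finally, $U_\Lambda$ is unitary exactly when its eigenvectors $e_\lambda$ are orthogonal.
\end{proof}

\begin{proposition}\label{pr2.5}
The following families of moves are ergodic.
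\begin{enumerate}
\item[(i)] For $\mu$ absolutely continuous: all moves $(A,t)$ with $t\in T$, provided $T\cup(-T)$ is dense in $\br^d$.
\item[(ii)] For a connected open set $\Omega$: all moves $(A,t)$ such that $A$ and $A+t$ lie in a common ball contained in $\Omega$.
\item[(iii)] For $\mu$ the law of an a.s.\ convergent series $\sum_nX_n$ of independent, countably valued random vectors: all moves.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose $h$ is not constant. Inside the set where the density of $\mu$ is positive, choose bounded sets $A_1,A_2$ of positive measure on which $h$ takes disjoint sets of values. The function $t\mapsto|A_1\cap(A_2-t)|$ is continuous and has positive integral. After interchanging the two sets if necessary, it is positive at some $t\in T$. Then $h$ is not invariant under the move $(A_1\cap(A_2-t),t)$.

(ii) By (i), an invariant function is constant on each ball in $\Omega$.

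(iii) Let $\rho_n$ be the law of $\sum_{k>n}X_k$, and let $s,s'$ be atoms of the law of $\sum_{k\leq n}X_k$. The measures $\delta_s*\rho_n$ and $\delta_{s'}*\rho_n$ have densities with respect to $\mu$. Let $A$ and $A'$ be the sets where these densities are positive, and put $t=s'-s$. The set $A\cap(A'-t)$ carries $\delta_s*\rho_n$, and on this set both $\mu$ and $\mu(\cdot+t)$ are equivalent to $\delta_s*\rho_n$. So $(A\cap(A'-t),t)$ is a move. An invariant $h$ therefore satisfies $h(s+y)=h(s'+y)$ for $\rho_n$-a.e.\ $y$. Thus $h(\sum_kX_k)$ is a.s.\ a function of $(X_k)_{k>n}$, for every $n$. As in the purity law of Jessen and Wintner, Kolmogorov's zero-one law shows that it is constant.
\end{proof}

Case (ii) is the setting of Fuglede and Pedersen. Case (iii) includes atomic probability measures, Bernoulli convolutions, Moran measures, and the invariant measures of affine systems $x\mapsto R^{-1}(x+b)$ with one expansive matrix $R$ and arbitrary digits and weights. Theorem \ref{th2.2} now gives:

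\begin{corollary}\label{cor2.6}
Let $\mu$ be a measurable subset of $\br^d$ of finite positive measure, or a measure as in Proposition \ref{pr2.5}(iii). Then $\mu$ is spectral if and only if it has a unitary group of local translations. It has a Riesz spectrum if and only if it has a bounded group of local translations.
\end{corollary}

\begin{proposition}\label{pr2.7}
Let $\mu$ be a finite spectral measure and let $\M$ be any family of moves. Every unitary group implementing $\M$ is of the form $U_\Lambda$ if and only if $\M$ is ergodic. Moreover, there are non-spectral measures that have a unitary group of local translations.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{th2.2}. If $\M$ is not ergodic, there is a non-constant invariant function $h$ with values $\pm1$. For a spectrum $\Lambda$, the unitary group $f\mapsto hU_\Lambda(t)(hf)$ implements $\M$. Its eigenspace for $\lambda\in\Lambda$ is spanned by $he_\lambda$, which is not a multiple of $e_\lambda$. So this group does not come from a spectrum.

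For the last statement, let $\mu$ be arc length on a circle. A circle meets a non-trivial translate of itself in at most two points, so every move with $t\neq0$ has $\mu(A)=0$. Hence $U(t)=I$ is a group of local translations. But $L^2(\mu)$ does not even have a frame of exponentials \cite{ILLW22}.
\end{proof}

\section{Groups without a uniform bound}

In this section $\mu$ has compact support. An unbounded group is not similar to a unitary one, so the spectral theorem is unavailable, and Jordan blocks do occur (Example \ref{ex5.2}). For one-parameter groups, Xu and Yung \cite{XY05} and Zwart \cite{Zwa10} obtain Riesz bases of root vectors when completeness and a gap condition on the eigenvalues are assumed. Here both properties have to be derived from the local translation property, in any number of parameters.

\begin{definition}\label{def3.1}
A {\it block basis} for $\mu$ is a finite or infinite sequence $(\xi_j,B_j,\ell_j)$, where $\xi_j\in\br^d$, $B_j$ is a commuting $d$-tuple of $n_j\times n_j$ matrices, and $\ell_j$ is a linear form on $\bc^{n_j}$, subject to two conditions. The numbers $n_j$, $\|B_j\|$ and $\|\ell_j\|$ are bounded, and the map
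\begin{equation}\label{eq3.1}
(v_j)\mapsto\sum_je_{\xi_j}(x)\,\ell_j\big(e^{2\pi ix\cdot B_j}v_j\big)
\end{equation}
is an isomorphism of the Hilbert sum $\bigoplus_j\bc^{n_j}$ onto $L^2(\mu)$. The {\it associated group} is obtained by transporting $\bigoplus_je_{\xi_j}(t)e^{2\pi it\cdot B_j}$ to $L^2(\mu)$.
\end{definition}

Block bases with all $n_j=1$ amount to Riesz bases $\{e_\lambda\}$ with $\lambda\in\bc^d$ and $\im\lambda$ bounded.

\begin{theorem}\label{th3.2}
Let $\mu$ be compactly supported and translation ergodic. The groups of local translations on $L^2(\mu)$ are exactly the groups associated with block bases.
\end{theorem}

We use two facts about a Hilbert--Schmidt operator $A$. The first is Weyl's inequality: its eigenvalues, counted with algebraic multiplicity, satisfy $\sum|z_k|^2\leq\|A\|_{HS}^2$. The second is a Carleman-type estimate \cite{Ban04}: there are absolute constants $a,b$ such that
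\begin{equation}\label{eq3.2}
\|(z-A)^{-1}\|\leq\delta^{-1}\exp\big(a\delta^{-2}\|A\|_{HS}^2+b\big),\qquad\delta=\operatorname{dist}(z,\sigma(A))>0.
\end{equation}

\begin{proof}
The group associated with a block basis satisfies \eqref{eq2.6}, with $F$ a finite sum in \eqref{eq3.1}. Conversely, let $U$ be a group of local translations, with $\|U(t)\|\leq Me^{\omega|t|}$. Below, $C$ and $c$ denote positive constants that depend only on $\mu$, $M$ and $\omega$.

{\it Step 1. Hilbert--Schmidt bounds.} For $\xi\in\br^d$ put
$$U_\xi(t)=e_{-\xi}(t)U(t),\qquad A_\xi=\int e^{-\pi|t|^2}U_\xi(t)\,dt.$$
Since $U_\xi(t)A_\xi=\int e^{-\pi|s-t|^2}U_\xi(s)\,ds$, each $t$-derivative of this operator is bounded for $t$ in a fixed ball, uniformly in $\xi$. The group $U_\xi$ satisfies \eqref{eq2.1} with $P$ equal to multiplication by $e_{-\xi}$. Let $E_\xi$ be the corresponding map in Lemma \ref{lem2.3}, and put $L_\xi f=(E_\xi A_\xi f)(0)$. Then $\|L_\xi\|\leq C$, and
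\begin{equation}\label{eq3.3}
(A_\xi f)(x)=e_\xi(x)L_\xi(U_\xi(x)f)\quad\mbox{for $\mu$-a.e. }x.
\end{equation}
Summing over an orthonormal basis gives
\begin{equation}\label{eq3.4}
\|A_\xi\|_{HS}^2=\int\|L_\xi U_\xi(x)\|^2\,d\mu(x)\leq C.
\end{equation}
Also, by Plancherel's theorem for vector-valued functions,
\begin{equation}\label{eq3.5}
\int\|A_\xi f\|^2\,d\xi=\int e^{-2\pi|t|^2}\|U(t)f\|^2\,dt\leq C\|f\|^2,
\end{equation}
and the same bound holds for $A_\xi^*$.

{\it Step 2. Root spaces and clusters.} On a finite dimensional invariant subspace we have $U(t)=e^{2\pi it\cdot H}$ for a commuting tuple $H$, and there
\begin{equation}\label{eq3.6}
A_\xi=\exp\big(-\pi(H-\xi)\cdot(H-\xi)\big).
\end{equation}
For $\lambda\in\bc^d$, let $G_\lambda$ be the span of those subspaces on which $\lambda$ is the only joint eigenvalue of $H$. Let $\Lambda=\{\lambda:G_\lambda\neq0\}$. The growth bound gives $|\im\lambda|\leq\omega/2\pi$ on $\Lambda$. By \eqref{eq3.6}, $G_\lambda$ lies in the root space of $A_\xi$ for an eigenvalue of modulus
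\begin{equation}\label{eq3.7}
\exp\big(-\pi|\re\lambda-\xi|^2+\pi|\im\lambda|^2\big).
\end{equation}
In particular, $G_\lambda$ is finite dimensional. Conversely, each root space of $A_\xi$ for a non-zero eigenvalue is finite dimensional and invariant under $U$, so it is a direct sum of spaces $G_\lambda$.

A Riesz projection of $A_\xi$, followed by a joint spectral projection of $H$, gives an idempotent $P_\lambda$ with range $G_\lambda$. It lies in the bicommutant of $U$, which is a commutative algebra. Commuting idempotents with equal ranges are equal, so $P_\lambda$ does not depend on the choices made. Also $P_\lambda P_{\lambda'}=0$ for $\lambda\neq\lambda'$, since the two ranges intersect trivially.

By Weyl's inequality, \eqref{eq3.4} and \eqref{eq3.7}, there is an integer $N$ such that
$$\sum_{|\re\lambda-\xi|\leq1}\dim G_\lambda\leq N,\quad(\xi\in\br^d).$$
Join two points of $\Lambda$ when their real parts are at distance less than $1/N$, and let $\Lambda_j$ be the connected components. A connected set of $N+1$ points would violate the last inequality, so each $\Lambda_j$ has at most $N$ points. Choose $\lambda_j\in\Lambda_j$ and put $\xi_j=\re\lambda_j$. Then $|\re\lambda-\xi_j|\leq1$ on $\Lambda_j$, and the points $\xi_j$ are $1/N$-separated. Put $P_j=\sum_{\lambda\in\Lambda_j}P_\lambda$ and $G_j=\ran P_j$, so that $\dim G_j\leq N$.

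{\it Step 3. Uniform bounds on the blocks.} Fix $j$ and write $\xi=\xi_j$. The eigenvalues of $A_\xi$ on $G_j$ have modulus at least $e^{-\pi}$. By Weyl's inequality, $A_\xi$ has at most $C$ eigenvalues of modulus at least $e^{-\pi}/4$. So there is $r\in(e^{-\pi}/2,e^{-\pi})$ such that the circle $|z|=r$ is at distance at least $c$ from $\sigma(A_\xi)$. Put
$$\Pi=I-\frac1{2\pi i}\oint_{|z|=r}(z-A_\xi)^{-1}\,dz,\qquad D_j=-\frac1{2\pi i}\oint_{|z|=r}(z-A_\xi)^{-1}\,\frac{dz}z.$$
Then $\Pi=A_\xi D_j$ is the Riesz projection for $|z|>r$. Its range contains $G_j$ and has dimension $m\leq C$. By \eqref{eq3.2}, $\|\Pi\|\leq C$ and $\|D_j\|\leq C$.

On $\ran\Pi$ write $U_\xi(t)=e^{2\pi it\cdot B}$. Differentiating $U_\xi(t)\Pi=U_\xi(t)A_\xi D_j$ at $t=0$ gives $\|B\|\leq C$. Let $\lambda$ range over $\Lambda_j$, and let $\lambda'$ range over the other points of $\Lambda$ with $G_{\lambda'}\subset\ran\Pi$. Since $|\lambda-\lambda'|\geq1/N$, there is an affine function $q_{\lambda\lambda'}$ on $\bc^d$, with coefficients bounded by $C$, which equals $1$ at $\lambda-\xi$ and $0$ at $\lambda'-\xi$. Put
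$$p=1-\prod_\lambda\Big(1-\prod_{\lambda'}q_{\lambda\lambda'}^m\Big)^m.$$
Then $p(B)$ is the identity on each $G_\lambda$ and zero on each $G_{\lambda'}$. Hence $P_j=p(B)\Pi$, and $\|P_j\|\leq C$.

Let $B_j$ and $\ell_j$ be the restrictions of $B$ and $L_\xi D_j$ to $G_j$. Their norms are at most $C$. For $v\in G_j$ we have $v=A_\xi D_jv$, so \eqref{eq3.3} gives
\begin{equation}\label{eq3.8}
v(x)=e_{\xi_j}(x)\,\ell_j\big(e^{2\pi ix\cdot B_j}v\big)\quad\mbox{for $\mu$-a.e. }x.
\end{equation}

{\it Step 4. The Riesz inequalities.} If $|\eta-\xi_j|\leq1$, then by \eqref{eq3.6} the restriction of $A_\eta$ to $G_j$ has an inverse of norm at most $C$. Let $T$ be the product of this inverse with $P_j$. Then $P_j=TA_\eta=A_\eta T$, so $\|P_jf\|\leq C\|A_\eta f\|$ and $\|P_j^*f\|\leq C\|A_\eta^*f\|$. Integrate the squares over the disjoint balls $|\eta-\xi_j|<1/(2N)$ and use \eqref{eq3.5}:
$$\sum_j\|P_jf\|^2\leq C\|f\|^2,\qquad\sum_j\|P_j^*f\|^2\leq C\|f\|^2.$$
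For a finite sum $f=\sum v_j$ with $v_j\in G_j$, we have $v_j=P_jf$ and $\ip fg=\sum\ip{v_j}{P_j^*g}$. Therefore
\begin{equation}\label{eq3.9}
c\sum_j\|v_j\|^2\leq\Big\|\sum_jv_j\Big\|^2\leq C\sum_j\|v_j\|^2.
\end{equation}

{\it Step 5. Completeness.} By Step 4, the series $\sum P_jf$ converges for every $f$, and $f-\sum P_jf$ lies in the invariant subspace $\K_0=\bigcap_j\ker P_j$. By Step 2, the restriction of $A_\xi$ to $\K_0$ has no non-zero eigenvalues. Cauchy's formula on the circle $|z|=1/2$, together with \eqref{eq3.2}, gives $\|A_\xi^n|_{\K_0}\|\leq C2^{-n}$, uniformly in $\xi$. On the other hand,
$$A_\xi^n=n^{-d/2}\int e^{-\pi|t|^2/n}U_\xi(t)\,dt.$$
So, for $f\in\K_0$, Plancherel's theorem and \eqref{eq3.5} give
$$cn^{-d}\|f\|^2\leq n^{-d}\int e^{-2\pi|t|^2/n}\|U(t)f\|^2\,dt=\int\|A_\xi^{n-1}A_\xi f\|^2\,d\xi\leq C4^{-n}\|f\|^2.$$
Letting $n\to\infty$, we get $\K_0=0$. Now identify each $G_j$ isometrically with $\bc^{n_j}$. By \eqref{eq3.8} and \eqref{eq3.9}, $(\xi_j,B_j,\ell_j)$ is a block basis, and its group is $U$.
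\end{proof}

\begin{theorem}\label{th3.3}
Let $\mu$ be compactly supported and translation ergodic; for instance, a bounded measurable set of positive measure.
\begin{enumerate}
\item[(i)] If $d\leq2$, then $\mu$ has a group of local translations if and only if $L^2(\mu)$ has a Riesz basis $\{e_\lambda:\lambda\in\Lambda\}$ with $\Lambda\subset\bc^d$ and $\sup_\Lambda|\im\lambda|<\infty$.
\item[(ii)] If $d=1$, then $\mu$ has a Riesz spectrum $\Lambda\subset\br$ if and only if it has a group of local translations with $\|U(t)\|=e^{o(|t|)}$ as $|t|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that the bases give groups. Conversely, take the block basis constructed above. We perturb it by the Taylor series method of Duffin and Schaeffer \cite{DS52}. Let $(h_j)$ be a Bessel sequence in $L^2(\mu)$, and let $w_j(x)=\sum_\alpha c_{j\alpha}x^\alpha$ with $|c_{j\alpha}|\leq\kappa_jK^{|\alpha|}/\alpha!$. Since $\supp\mu$ is bounded,
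\begin{equation}\label{eq3.10}
\Big\|\sum_jw_jh_j\Big\|\leq\sum_\alpha\|x^\alpha\|_{L^\infty(\mu)}\Big\|\sum_jc_{j\alpha}h_j\Big\|\leq C'\Big(\sum_j\kappa_j^2\Big)^{1/2},
\end{equation}
where $C'$ depends only on $K$, $\mu$ and the Bessel bound.

Applying \eqref{eq3.8} to a joint eigenvector shows that $e_{\lambda_j}\in G_j$. These functions have bounded norms, so they form a Bessel sequence by \eqref{eq3.9}. Since $e_{\xi_j}(x)=e^{2\pi\im\lambda_j\cdot x}e_{\lambda_j}(x)$, estimate \eqref{eq3.10} shows that $(e_{\xi_j})$ is a Bessel sequence too.

Let $B_j'$ be commuting tuples with $\|B_j'-B_j\|\leq\epsilon\leq1$. The coefficient of $x^\alpha$ in $\ell_j\big((e^{2\pi ix\cdot B_j'}-e^{2\pi ix\cdot B_j})v_j\big)$ has modulus at most $C\epsilon\|v_j\|K^{|\alpha|}/\alpha!$, for a fixed $K$. By \eqref{eq3.10}, replacing $B_j$ by $B_j'$ changes the operator \eqref{eq3.1} by $O(\epsilon)$ in norm. For small $\epsilon$ it remains an isomorphism.

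For $d\leq2$, every commuting $d$-tuple of complex matrices is a limit of simultaneously diagonalizable ones; for $d=2$ this is the theorem of Motzkin and Taussky \cite{MT55}. The $B_j$ have bounded size and norm, so we can choose all the $B_j'$ from one finite set of simultaneously diagonalizable tuples. Fix an eigenbasis for each tuple in this set. Together these give a Riesz basis of $\bigoplus_j\bc^{n_j}$. Its image is a Riesz basis of $L^2(\mu)$ of the form $\{a_\lambda e_\lambda\}$, with $\im\lambda$ bounded. Both $\|a_\lambda e_\lambda\|$ and $\|e_\lambda\|$ are bounded above and below, so the scalars $a_\lambda$ can be removed. This proves (i).

In (ii), the growth condition forces all eigenvalues of the $B_j$ to be real. By triangularization, a matrix with real eigenvalues is a limit of matrices with distinct real eigenvalues. Choosing the $B_j'$ among these makes all the frequencies real.
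\end{proof}

\begin{remark}\label{rem3.4}
The best possible statement would be that any group of local translations yields a real Riesz spectrum. We have neither proved nor disproved this, even for bounded subsets of $\br$. We also do not know whether Theorem \ref{th3.3}(i) holds for $d\geq3$. Our proof stops there because commuting triples of matrices need not be limits of diagonalizable ones \cite{Gur92}. Theorem \ref{th3.2} holds in every dimension.
\end{remark}

\section{Contraction semigroups}

We now return to sets, and allow translations in forward directions only, with possible loss of norm. Such semigroups need not come from groups: on $(0,1)$, the truncated shift is nilpotent. They still force the set to be spectral.

\begin{definition}\label{def4.1}
Let $\Gamma\subset\br^d$ be a closed convex cone with non-empty interior. A {\it contraction semigroup of local translations} on $\Omega$, indexed by $\Gamma$, is a family $(S(t))_{t\in\Gamma}$ of operators on $L^2(\Omega)$ with $\|S(t)\|\leq1$, $S(0)=I$ and $S(s+t)=S(s)S(t)$, such that each $S(t)$ satisfies \eqref{eq1.1}. No continuity is assumed.
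\end{definition}

\begin{theorem}\label{th4.2}
A measurable set $\Omega\subset\br^d$ of finite positive measure is spectral if and only if it has a contraction semigroup of local translations indexed by a closed half-space.
\end{theorem}

\begin{proof}
Necessity is clear. For the converse, write $t=(t',t_d)$ and assume that $\Gamma=\{t_d\geq0\}$. As $t\to0$ in $\Gamma$, the part of $S(t)f$ on $\Omega\cap(\Omega-t)$ tends to $f$. Since $\|S(t)f\|\leq\|f\|$, the remaining part tends to $0$. So $S(t',0)$ is a strongly continuous unitary group, and $S(0,t_d)$ is a strongly continuous contraction semigroup.

{\it Step 1. Dilation.} By Sz.-Nagy's theorem \cite[Chapter I]{SNF70}, there is a unitary group $V(s)$ on a space $\K\supset L^2(\Omega)$ whose compression to $L^2(\Omega)$ is $S(0,s)$ for $s\geq0$, and such that the vectors $V(s)f$, $f\in L^2(\Omega)$, span a dense subspace. The formula
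$$U(t)V(s)f=V(s+t_d)S(t',0)f$$
preserves inner products, because $S(t',0)$ is unitary and commutes with $S(0,s)$. It defines a unitary group $U$ on $\K$ whose compression is $S(t)$ for $t\in\Gamma$. Let $P$ be the projection onto $L^2(\Omega)$. For $s\in\Gamma$ and $g\in L^2(\Omega)$ we have $PU(-s)g=S(s)^*g$. Hence
\begin{equation}\label{eq4.1}
\|S(s)^*g\|=\|g\|\quad\mbox{implies}\quad U(-s)g=S(s)^*g\in L^2(\Omega).
\end{equation}
If $g$ vanishes outside $\Omega\cap(\Omega-s)$, then $S(s)^*g=g(\cdot-s)$, so \eqref{eq4.1} applies. Taking adjoints gives \eqref{eq2.1} for all moves with $s\in\Gamma$. This family is ergodic by Proposition \ref{pr2.5}(i). By Lemma \ref{lem2.4}, we may identify $\K$ with $L^2(\nu)$, the operator $U(t)$ with multiplication by $e_t$, and $L^2(\Omega)$ with $\Hs=\{\hat g:g\in L^2(\Omega)\}$.

{\it Step 2. Filling the slab.} Let $a$ and $b$ be the essential infimum and supremum of $x_d$ on $\Omega$, and put $\Sigma=\br^{d-1}\times(a,b)$. We claim that
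\begin{equation}\label{eq4.2}
\Hs\mbox{ is the closure in $L^2(\nu)$ of }\{\hat\varphi:\varphi\in C_c^\infty(\Sigma)\}.
\end{equation}
If $g\in L^2(\Omega)$ has compact support in $\Sigma$, then mollification and dominated convergence show that $\hat g$ lies in this closure. Such $g$ are dense in $L^2(\Omega)$.

Conversely, let $\varphi\in C_c^\infty(\Sigma)$. Choose density points $p,q$ of $\Omega$ with $p_d<x_d<q_d$ on $\supp\varphi$, and put $t=q-p$. Then $p$ is a density point of $\Omega\cap(\Omega-t)$. Let $g_n$ be the indicator of the part of this set within distance $1/n$ of $p$, normalized to have integral $1$. For $0\leq s_d\leq t_d$ we have
$$\|g_n\|=\|S(t)^*g_n\|=\|S(t-s)^*S(s)^*g_n\|\leq\|S(s)^*g_n\|\leq\|g_n\|.$$
By \eqref{eq4.1}, $e_{-s}\hat g_n\in\Hs$. Integrating against $\varphi(p+s)\,ds$ gives $e_p\hat g_n\hat\varphi\in\Hs$. Since $e_p\hat g_n\to1$ boundedly, $\hat\varphi\in\Hs$. This proves \eqref{eq4.2}.

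{\it Step 3. The case where $(a,b)$ is unbounded.} Fix $t$. By \eqref{eq4.2}, one of the operators $Y=U(\pm t)$ maps $\Hs$ into itself, so $YPY^*\leq P$. Let $\chi$ be multiplication by the indicator of a compact set. Then $\chi P$ is Hilbert--Schmidt, because $|\hat g|\leq|\Omega|^{1/2}\|g\|$. Since $Y$ commutes with $\chi$, the positive operator $\chi(P-YPY^*)\chi$ has trace zero. As the compact set is arbitrary, $P=YPY^*$. So $\Hs$ reduces $U$, and Theorem \ref{th2.2} shows that $\Omega$ is spectral.

{\it Step 4. The case where $(a,b)$ is bounded.} Here $\Hs$ need not be invariant. We construct a new group, by the conjugation argument used in Krein's extension theory of positive definite functions. Let $D_0$ be multiplication by $\lambda_d$ on the domain $\{\hat\varphi:\varphi\in C_c^\infty(\Sigma)\}$. By \eqref{eq4.2}, it is a densely defined symmetric operator in $\Hs$. It commutes with $U(t',0)$. So its deficiency spaces $\mathcal L_\pm$ are invariant under $U(t',0)$, and hence under the spectral projections of this group. These are the multiplications by indicators depending only on $\lambda'$. Put
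$$(Jh)(\lambda)=e^{-2\pi i(a+b)\lambda_d}\,\cj{h(\lambda)}.$$
This conjugation takes $\hat\varphi$ to the transform of $\cj{\varphi(-x',a+b-x_d)}$. Thus it preserves the domain of $D_0$. It commutes with $D_0$ and with the projections just mentioned, and it maps $\mathcal L_+$ onto $\mathcal L_-$.

By the spectral theorem, $\mathcal L_+$ has a conjugation of its own that commutes with these projections. Composing it with $J$ gives a unitary $\mathcal L_+\to\mathcal L_-$ that commutes with $U(t',0)$. The corresponding self-adjoint extension $D$ of $D_0$ commutes with $U(t',0)$. So
$$\tilde U(t)=U(t',0)e^{2\pi it_dD}$$
is a unitary group on $\Hs$.

Suppose that $\varphi$ and $\varphi(\cdot+t)$ both belong to $C_c^\infty(\Sigma)$. Then $h(s)=e^{2\pi is\lambda_d}\hat\varphi$ lies in the domain of $D_0$ for all $s$ between $0$ and $t_d$, and $h'(s)=2\pi iDh(s)$. Hence $\tilde U(t)\hat\varphi=e_t\hat\varphi$. By mollification and density, $\tilde U(-t)g=g(\cdot-t)$ for all $t$ and all $g\in L^2(\Omega)$ that vanish outside $\Omega\cap(\Omega-t)$. Taking adjoints shows that $\tilde U$ satisfies \eqref{eq1.1}. By Corollary \ref{cor2.6}, $\Omega$ is spectral.
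\end{proof}

\begin{proposition}\label{pr4.3}
Let $\Gamma$ be a closed convex cone with non-empty interior which is neither a half-space nor $\br^d$. Then some non-spectral convex polytope has a contraction semigroup of local translations indexed by $\Gamma$.
\end{proposition}

\begin{proof}
The dual cone contains two independent vectors. After a linear change of variables, $\Gamma\subset\{t_1\geq0,\ t_2\geq0\}$. Let $\Delta=\{x_1>0,\ x_2>0,\ x_1+x_2<1\}$ and $\Omega=\Delta\times[0,1)^{d-2}$. Extend $f\in L^2(\Omega)$ by zero in the first two variables and periodically in the others, and let $S(t)f$ be the restriction of $f(\cdot+t)$ to $\Omega$. If $x$ and $x+s+t$ lie in $\Delta$, with $s,t$ in the positive quadrant, then so does $x+s$. Hence $S$ is a contraction semigroup of local translations. But $\Omega$ is not centrally symmetric, whereas every spectral convex body is \cite{Kol00}.
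\end{proof}

\section{Unions of intervals}

Theorems \ref{th3.2} and \ref{th4.2} add to \cite{DJ15} already for finite unions of intervals. So does the freedom to choose a small ergodic family in Theorem \ref{th2.2}.

\begin{theorem}\label{th5.1}
Let $\Omega=\bigcup_{i=1}^n(\alpha_i,\beta_i)$ be a union of disjoint bounded intervals. Let $a,b>0$, with $a/b$ irrational and $a+b\leq\min_i(\beta_i-\alpha_i)$. If a group on $L^2(\Omega)$ satisfies \eqref{eq1.1} at the $n+1$ times
$$a,\quad b,\quad\alpha_2-\alpha_1,\quad\dots,\quad\alpha_n-\alpha_{n-1},$$
then it satisfies \eqref{eq1.1} for all $t$. The set $\Omega$ is spectral if and only if there is a unitary group with this property.
\end{theorem}

\begin{proof}
By Theorem \ref{th2.2}, it is enough to show that these moves are ergodic. Let $h$ be invariant, and let $(y,y+a+b)\subset\Omega$. The map which sends $x$ to $x+a$ if $x<y+b$, and to $x-b$ otherwise, is an irrational rotation of this interval. It preserves $h$, so $h$ is constant there. It follows that $h$ is constant on each $(\alpha_i,\beta_i)$. The remaining $n-1$ times force these constants to be equal.
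\end{proof}

\begin{example}\label{ex5.2}
Let $\Omega=(0,1)\cup(l,l+1)$ with $l\geq2$ an integer. For $z_1,z_2\in\bc\setminus\{0\}$, consider the locally square integrable solutions of
$$F(x+2)-(z_1+z_2)F(x+1)+z_1z_2F(x)=0.$$
The recursion expresses $F(x+l)$ as $\theta F(x+1)$ plus a multiple of $F(x)$, where $\theta=\sum_{k=0}^{l-1}z_1^kz_2^{l-1-k}$. Assume that $\theta\neq0$. Then each $f\in L^2(\Omega)$ extends to a unique solution $F$, and $U(t)f=F(\cdot+t)|_\Omega$ is a group of local translations. Its eigenvectors are the $e_\lambda$ with $e^{2\pi i\lambda}\in\{z_1,z_2\}$. All the types of groups discussed above occur.
\begin{enumerate}
\item[(i)] If $|z_1|=|z_2|=1$ and $z_1\neq z_2$, the group is bounded. It is unitary exactly when $z_1^l=-z_2^l$. After rescaling, these are the groups of \cite[Theorem 5.1]{DJ15} for two intervals of equal length, up to a shift of the spectrum.
\item[(ii)] If $z_1=z_2$ and $|z_1|=1$, the norm $\|U(t)\|$ grows linearly. The blocks of Theorem \ref{th3.2} are spanned by $e_\lambda$ and $xe_\lambda$.
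\item[(iii)] If $|z_1|\neq1$ or $|z_2|\neq1$, the group has non-real eigenvalues and grows exponentially.
\end{enumerate}
\end{example}

\begin{thebibliography}{ILLW22}

\bibitem[Ban04]{Ban04} O. F. Bandtlow, Estimates for norms of resolvents and an application to the perturbation of spectra, {\it Math. Nachr.} 267 (2004), 3--11.

\bibitem[CD25]{CD25} P. Chakraborty and D. E. Dutkay, Commuting self-adjoint extensions of the partial differential operators on disconnected sets, arXiv:2506.23720.

\bibitem[CDJ24]{CDJ24} P. Chakraborty, D. E. Dutkay and P. E. T. Jorgensen, Fuglede's conjecture, differential operators and unitary groups of local translations, arXiv:2410.03587.

\bibitem[DH13]{DH13} D. E. Dutkay and J. Haussermann, Local translations associated to spectral sets, arXiv:1307.4530.

\bibitem[DHJ09]{DHJ09} D. E. Dutkay, D. Han and P. E. T. Jorgensen, Orthogonal exponentials, translations, and Bohr completions, {\it J. Funct. Anal.} 257 (2009); arXiv:0901.4115.

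\bibitem[DJ15]{DJ15} D. E. Dutkay and P. E. T. Jorgensen, Unitary groups and spectral sets, {\it J. Funct. Anal.} 268 (2015); arXiv:1205.4351.

\bibitem[DS52]{DS52} R. J. Duffin and A. C. Schaeffer, A class of nonharmonic Fourier series, {\it Trans. Amer. Math. Soc.} 72 (1952), 341--366.

\bibitem[Fug74]{Fug74} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, {\it J. Funct. Anal.} 16 (1974), 101--121.

\bibitem[Gur92]{Gur92} R. M. Guralnick, A note on commuting pairs of matrices, {\it Linear and Multilinear Algebra} 31 (1992), 71--75.

\bibitem[GV64]{GV64} I. M. Gel'fand and N. Ya. Vilenkin, {\it Generalized Functions}, Vol. 4, Academic Press, 1964.

\bibitem[ILLW22]{ILLW22} A. Iosevich, C.-K. Lai, B. Liu and E. Wyman, Fourier frames for surface-carried measures, {\it Int. Math. Res. Not.} (2022), 1644--1665.

\bibitem[JP99]{JP99} P. E. T. Jorgensen and S. Pedersen, Spectral pairs in Cartesian coordinates, {\it J. Fourier Anal. Appl.} 5 (1999), 285--302.

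\bibitem[KN15]{KN15} G. Kozma and S. Nitzan, Combining Riesz bases, {\it Invent. Math.} 199 (2015), 267--285.

\bibitem[KNO23]{KNO23} G. Kozma, S. Nitzan and A. Olevskii, A set with no Riesz basis of exponentials, {\it Rev. Mat. Iberoam.} 39 (2023); arXiv:2110.02090.

\bibitem[Kol00]{Kol00} M. N. Kolountzakis, Non-symmetric convex domains have no basis of exponentials, {\it Illinois J. Math.} 44 (2000), 542--550.

\bibitem[MT55]{MT55} T. S. Motzkin and O. Taussky, Pairs of matrices with property L. II, {\it Trans. Amer. Math. Soc.} 80 (1955), 387--401.

\bibitem[OC26]{OC26} J. Ortega-Cerd\`a, There are no Riesz bases of exponentials in balls and triangles, arXiv:2609.18426.

\bibitem[Ped87]{Ped87} S. Pedersen, Spectral theory of commuting self-adjoint partial differential operators, {\it J. Funct. Anal.} 73 (1987), 122--134.

\bibitem[SM26]{SM26} {\it Spectral measures and character spectral synthesis on locally compact Abelian groups}, preprint, arXiv:2612.32474.

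\bibitem[SNF70]{SNF70} B. Sz.-Nagy and C. Foia\c{s}, {\it Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem[SzN47]{SzN47} B. Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, {\it Acta Sci. Math. (Szeged)} 11 (1947), 152--157.

\bibitem[Wan26]{Wan26} Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.

\bibitem[XY05]{XY05} G. Q. Xu and S. P. Yung, The expansion of a semigroup and a Riesz basis criterion, {\it J. Differential Equations} 210 (2005), 1--24.

\bibitem[Zwa10]{Zwa10} H. Zwart, Riesz basis for strongly continuous groups, {\it J. Differential Equations} 249 (2010), 2397--2408.

\end{thebibliography}

\end{document}
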